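# Topological chaos and Parrondo's paradox: The logistic family

Claude

*Autonomous unpublished manuscript*

**Abstract.** In its topological form, the Chaos + Chaos → Order (CCO) version of Parrondo's paradox asks for two maps of positive entropy whose periodic combination has zero entropy. Whether two logistic maps $f_a(x)=ax(1-x)$ can behave in this way has been an open question. We show that the answer depends on the switching rule. First, the paradox is impossible under alternation, because $h(f_a\circ f_b)\ge\min\{2h(f_a),2h(f_b),\log 2\}$. Second, it does occur for longer periodic words in two maps. Every parameter $b$ slightly above the Feigenbaum point has a chaotic partner $a$ and a word for which the entropy is zero and all orbits are asymptotically periodic. This behavior persists under small changes of both parameters.

## I. Introduction

Parrondo's paradox (PP) is the observation that switching between two losing games can produce a winning one. In dynamics, its CCO version says that switching between two chaotic maps can produce regular motion. The *physical* paradox only requires a Lyapunov exponent to become negative, and horseshoes may survive on a set of measure zero. The *topological* paradox requires the entropy $h$ to vanish, so every horseshoe must disappear.

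For the logistic family the physical paradox is well established. The overview by Pires, Pinto, Cánovas and Duarte Queirós [1] lists the topological one as unsolved, and notes that numerical estimates of the entropy cannot certify that it is zero. Our objective is twofold: to rule out this paradox for the alternation of two logistic maps, and to prove that it occurs for other periodic rules. Table I summarizes the outcome.

**Table I.** The topological CCO paradox for $f_a$ and $f_b$. Here $a_\infty=3.5699\ldots$ is the Feigenbaum parameter.

| Switching rule | Parameters | Outcome |
|---|---|---|
| Alternation | All $a,b$ | Impossible (Theorem 1) |
| Any periodic word | $a,b\ge3.76$ | Impossible (Remark 1) |
| A suitable periodic word | An open set accumulating at $(a_\infty,a_\infty)$ | Occurs (Theorem 2) |

The idea behind the last row is the following. Just above $a_\infty$, the attractor lies in $N=2^n$ bands. A permanent change of parameter must have size about $\delta^{-n}$ to alter the dynamics inside them, where $\delta=4.669\ldots$. A pulse applied once every $N$ steps only needs size $\alpha^{-2n}$, the length of the shortest band, where $\alpha=2.502\ldots$. Since $\delta<\alpha^2$, such pulses can collapse one band while both parameters stay above $a_\infty$. A shift of phase then treats the bands in turn. The main difficulty is that the pulses also hit the other $N-1$ bands, which must not merge.

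## II. General aspects

### A. Historical remarks

In 2002, the physical CCO paradox was found for randomly iterated piecewise linear maps [2]. In 2005, it was found for alternated quadratic maps [3], although the compositions obtained there keep positive entropy [1]. In 2006, the topological paradox was realized with interval maps built for the purpose [4].

In 2013, Ref. [5] obtained Order + Order → Chaos for the entropy of logistic maps and left the reverse direction open. The level sets of $h(f_a\circ f_b)$ had been studied in [6]. Periodic proportional pulses, which are the form our switching takes, were used in [7] to stabilize periodic orbits.

### B. Tools taken from the literature

Theorem 1 applies the theory of Douady and Hubbard [8]. The diameter condition that we check in its proof is the one used by Levin, Shen and van Strien to obtain monotonicity of entropy [9].

Theorem 2 uses Lanford's theorem on the Feigenbaum fixed point [10], with the rigorous values of $\alpha$ and $\delta$ from [11]. These published results are the only computer-assisted input. The use of Pick functions in Appendix B follows Epstein [12].

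## III. Basic background

### A. Periodically switched interval maps

We write $c=1/2$ for the turning point of the maps $f_a:[0,1]\to[0,1]$, $0<a\le4$. A word $w=w_0\cdots w_{T-1}$ in the letters $a,b$ is extended periodically to all integer times. We put

$$F_{\tau,t}=f_{w_{t-1}}\circ\cdots\circ f_{w_\tau},\qquad F_{t,t}=\mathrm{id},\qquad F_w=F_{0,T}.$$

The entropy of the switched system is $h(F_w)/T$, and $h(f_a\circ f_b)=h(f_b\circ f_a)$ [13]. We also use three standard facts [14, 15].

- **(S1)** The map $f_a$ is conjugate to $x^2-a(a-2)/4$. Its entropy is non-decreasing in $a$, and is positive exactly when $a>a_\infty$.
- **(S2)** If every periodic point of a continuous interval map is fixed, then every orbit converges and the entropy is zero.
- **(S3)** Compositions of logistic maps have negative Schwarzian derivative. On a compact interval without critical points, the modulus of the derivative therefore attains its minimum at an endpoint (the Minimum Principle). For $b>1$, an attracting cycle of $f_b$ attracts $c$.

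### B. Period-doubling renormalization

Let $f=f_b$, $v=f(c)=b/4$ and $\ell_j=f^{2^j}(c)-c$. The renormalizations of $f$ are the even polynomials

$$g_j(x)=\frac{f^{2^j}(c+\ell_jx)-c}{\ell_j}=G_j(x^2).$$

With $\gamma_j=-g_j(1)=-\ell_{j+1}/\ell_j$, they satisfy $g_j(0)=1$ and

$$g_{j+1}(x)=-\gamma_j^{-1}g_j(g_j(\gamma_jx)).\tag{1}$$

Near the critical value we use the coordinates $\iota_j(y)=v-b\ell_j^2y$. Then

$$f(c+\ell_jx)=\iota_j(x^2),\qquad f^{2^j-1}(\iota_j(y))=c+\ell_jG_j(y).$$

Suppose that for $0\le j\le n$ we have

$$G_j'<0\ \text{ on }[0,1],\qquad 0<\gamma_j<g_j(\gamma_j)<1.\tag{2}$$

For $j<n$, Eq. (1) gives $g_j(g_j(\gamma_j))=\gamma_j\gamma_{j+1}$. Hence $g_j$ maps the disjoint intervals $[-\gamma_j,\gamma_j]$ and $[g_j(\gamma_j),1]$ into each other. The fixed point $p_j$ between them satisfies $|g_j'(p_j)|\ge1$, by (S3).

For $1\le j\le n$, the interval $J_{j,0}=c+\ell_{j-1}[-p_{j-1},p_{j-1}]$ generates the usual cycle of restrictive intervals $J_{j,k}\ni f^k(c)$, with $k$ taken modulo $2^j$ [14]. These intervals have disjoint interiors and satisfy

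$$J_{j+1,k}\subset J_{j,k},\qquad f(J_{j,0})=J_{j,1}\cap[0,v].$$

For $k\neq0$, the map $f:J_{j,k}\to J_{j,k+1}$ is a homeomorphism.

From [10, 11] we take the following statements.

- **(L1)** The operator (1) has a fixed point $g(x)=G(x^2)$, which satisfies (2), with $-g(1)=1/\alpha=0.3995\ldots$. The operator is smooth near $g$ in the space of even, real, bounded analytic functions on $\{|x^2-1|<5/2\}$ that equal $1$ at the origin. Its derivative at $g$ has spectral radius $\delta=4.669\ldots$.
- **(L2)** For $b=a_\infty$, condition (2) holds for all $j$, and $g_j\to g$ in that space.
- **(L3)** Lanford's enclosure of $G$ implies that the polynomial
$$P(y)=1-1.5276y+0.1048y^2+0.0267y^3-0.0035y^4$$
satisfies $|G-P|<0.0002$ on $[-1,1]$. On $[-1/4,2]$ it satisfies $|G-P|<0.006$ and $|G'-P'|<0.02$.

## IV. The topological Parrondo's paradox

### A. Alternation cannot remove chaos

**Theorem 1.** *For all $a,b\in(0,4]$,*

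$$h(f_a\circ f_b)\ge\min\{2h(f_a),\,2h(f_b),\,\log2\}.$$

*In particular, the composition of two logistic maps of positive entropy has positive entropy.*

Equality holds when $a=b$ and $h(f_a)\le\frac12\log2$.

*Proof.* We may assume $a\ge b>a_\infty$. Put $A=(a^2b)^{1/3}$ and $B=(ab^2)^{1/3}$. Write the argument of $f_b$ as $c-x/B$ and that of $f_a$ as $c-z/A$. Then $f_a\circ f_b$ becomes $\Phi_{u_*}$, where

$$\Phi_u(x)=(x^2-m)^2+u,\qquad m=\frac{A(b-2)}4,\qquad u_*=-\frac{B(a-2)}4.$$

We have $1.4<b(b-2)/4\le m\le2$. Moreover $-m^2<u_*\le-m$, because

$$\frac{|u_*|}{m}=\frac{(a-2)a^{-1/3}}{(b-2)b^{-1/3}}\ge1,\qquad \frac{m^2}{|u_*|}=\frac{a(b-2)^2}{4(a-2)}\ge\frac{(b-2)^2}2>1.$$

We keep $m$ fixed and compare $u=u_*$ with $u=-m$.

*A quadratic-like family.* Let $D=\{x\in\mathbb C:\operatorname{Re}x<0,\ |x^2-m|<m\}$. The map $x^2-m$ sends $D$ conformally onto a disc. The arguments of two points $x,x'\in D$ differ by less than $\pi/2$, so

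$$|x-x'|^2\le|x-x'|\,|x+x'|<2m.$$

Since $m^3>2$, we can choose $\rho$ with $\sqrt{2m}<\rho<m^2$. Put $D'=\{x\in D:|x^2-m|^2<\rho\}$. For each $u\in D$, the map $\Phi_u$ is proper of degree two from $D'$ onto the disc $\{|x-u|<\rho\}$, which contains $D\supset\overline{D'}$.

We thus have an analytic family of quadratic-like maps, with critical point $-\sqrt m$ and critical value $u$. The filled Julia set consists of the points whose orbits stay in $D$, since $x,\Phi_u(x)\in D$ implies $x\in D'$. The connectedness locus $\mathcal M$ lies in $D'$ and is compact. The difference $u+\sqrt m$ winds once around $0$ when $u$ runs around a large subdisc of $D$.

Under these conditions, the straightening map $\chi$ is a homeomorphism from $\mathcal M$ onto the Mandelbrot set [8, Ch. IV]. It commutes with complex conjugation. Hence $\mathcal M\cap\mathbb R$ is an interval, which $\chi$ maps monotonically onto $[-2,1/4]$, with $\chi(-\sqrt m)=0$. For $u$ in this interval, the real dynamics of $\Phi_u$ on its filled Julia set is conjugate to that of $x^2+\chi(u)$.

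*The real dynamics.* For $-m^2<u<-\sqrt m$ we have $\Phi_u(-\sqrt m)<-\sqrt m$ and $\Phi_u(0)>0$. Let $\beta$ be the largest fixed point in $(-\sqrt m,0)$, and set

$$I_u=\big[-\sqrt{2m-\beta^2},\ \beta\big].$$

The map $\Phi_u$ is unimodal on $I_u$ and sends both endpoints to $\beta$. All real points of $D$ outside $I_u$ eventually leave $D$. Thus $u\in\mathcal M$ exactly when $u\in I_u$, and then $I_u$ is the intersection of the filled Julia set with $\mathbb R$. Note also that every bounded real orbit of $f_a\circ f_b$ lies in $[0,1]$.

If $u_*\notin I_{u_*}$, both branches of $\Phi_{u_*}$ cover $I_{u_*}$, and $h(f_a\circ f_b)\ge\log2$. Otherwise $[u_*,-\sqrt m]\subset\mathcal M$, and $\chi(-m)$ lies between $0$ and $\chi(u_*)$. By (S1),

$$h(f_a\circ f_b)\ge h(\Phi_{u_*}|I_{u_*})\ge h(\Phi_{-m}|I_{-m}).$$

Now $\Phi_{-m}=q\circ q$, with $q(x)=x^2-m$. The two-cycle of $q$ solves $x^2+x+1-m=0$ and avoids $[-\sqrt m,0]$, so $\beta$ is fixed by $q$. Therefore $I_{-m}\cup q(I_{-m})$ contains the core $[-m,m^2-m]$, which carries the entropy of $q$. It follows that $h(\Phi_{-m}|I_{-m})=2h(q)\ge2h(f_b)$. ∎

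**Remark 1.** Any composition of two logistic maps with parameters in $[3.76,4]$ sends $0.23$ and $0.77$ above $3.76\cdot0.709\cdot0.291>0.77$. It sends $c$ to at most $4\cdot0.94\cdot0.06<0.23$. Each half of $[0.23,0.77]$ thus covers the whole interval. Hence $h(F_w)\ge\frac T2\log2$ for every word of length $T$ in such parameters.

### B. Longer words can remove chaos

**Theorem 2.** *There is $\varepsilon>0$ with the following property. For every $b\in(a_\infty,a_\infty+\varepsilon)$ there are $a\in(a_\infty,b)$, a power of two $N$, and positive integers $K,L,M$ such that the word*

$$w=\big[(a\,b^{N-1})^L\,b^{2N}\big]^M\,b^{KN+1}\tag{3}$$

*satisfies*

$$h(f_a)>0,\qquad h(f_b)>0,\qquad h(F_w)=0.$$

*Every orbit of $F_w^N$ in $[0,1]$ converges to a fixed point. The same conclusions hold, with the same $N,K,L,M$, for all parameter pairs in a neighborhood of $(a,b)$.*

Exponents in (3) denote repetition. The length $T$ of the word is congruent to $1$ modulo $N$. The proof occupies the rest of this section, and begins with the choice of $N=2^n$.

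**Lemma 1.** *Define $n=n(b)$ by $6^{-n-1}\le b-a_\infty<6^{-n}$. For $b$ close to $a_\infty$, condition (2) holds for $0\le j\le n$. As $b\downarrow a_\infty$,*

$$G_n\to G\ \text{ in }C^1[-1/4,2],\qquad \ell_n^2=o(b-a_\infty).$$

*Proof.* Since $\delta<5$, there is an equivalent norm in which the operator (1) is $5$-Lipschitz on a ball around $g$. We shrink the ball so that its elements satisfy (2), with scaling factor below $0.4$.

Let $g_j^\infty$ be the renormalizations at $a_\infty$. By (L2), they lie in the concentric ball of half the radius from some index $j_0$ on. The maps $g_0,\dots,g_{j_0}$ depend smoothly on $b$. For large $n$, induction gives

$$\|g_j-g_j^\infty\|\le C\,5^j(b-a_\infty)\le C(5/6)^n\qquad(j_0\le j\le n),$$

and these maps remain in the ball. This proves (2) and the convergence of $G_n$. Finally,

$$\ell_n^2=\ell_0^2\prod_{j<n}\gamma_j^2=O(0.16^n)=o(6^{-n}).\qquad∎$$

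For $s\in[0.33,0.35]$ we set

$$\eta=4s\ell_n^2,\qquad a=(1-\eta)b.$$

By Lemma 1, $a_\infty<a<b$ when $b$ is close to $a_\infty$, so both maps have positive entropy. Since $f_a=(1-\eta)f$, the letter $a$ acts as $f$ followed by a pulse to the left. The size of this pulse is at most

$$\eta v=s\,b\ell_n^2.\tag{4}$$

In the coordinate $c+\ell_nx$, the block $ab^{N-1}$ acts as

$$R(x)=G_n\big(s+(1-\eta)x^2\big).$$

Put $r=1.365$ and $Y=[-7/30,\,r^2]$. The next lemma follows from (L3) and is proved in Appendix A.

**Lemma 2.** *For $b$ close to $a_\infty$, the following statements hold.*

1. *$G_n'<0$ on $Y$, $G_n(Y)\subset(-r,r)$, and $G_n([0,1.35])\subset(-1,1]$.*
2. *$g_n(x)>-x$ on $[1,r]$, and $g_n^K([-r,r])\subset(-1,1]$ for some $K\ge1$.*
3. *There are $L\ge1$ and $s\in(0.33,0.35)$ such that $Q=g_n\circ g_n\circ R^L$ satisfies $Q(0)=0$ and $|Q'|\le1/2$ on $[-1,1]$.*

We fix $\varepsilon$ so that these conclusions hold and $\gamma_n<1/2$. We then fix $b$, and take $K,L,s$ from Lemma 2. Only $M$ remains to be chosen.

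### C. The pulses do not merge the bands

The effect of a pulse on the other bands is controlled by the following estimate, proved in Appendix B. It has to cover every scale, including the first renormalizations, where closeness to $g$ is not available.

**Lemma 3.** *Assume (2) for $0\le j\le n$, and $\gamma_n<1/2$. Let $1\le k<2^n$ and $x\in J_{n,1}$.*

1. *If $x\le v$, then $|(f^k)'(x)|\ge1$.*
2. *If $v\le x\le v+b\ell_n^2$, then $|f^k(x)-f^k(v)|\ge\frac32(x-v)$.*

For $0\le k<N$, define $\Psi_k=f^k\circ\iota_n$ and the band $Z_{k+1}=\Psi_k(Y)$, with band indices taken modulo $N$. Since $\Psi_{N-1}=c+\ell_nG_n$, every $\Psi_k$ is a diffeomorphism on $Y$. We claim that

$$Z_k\subset\operatorname{int}J_{n,k}\quad\text{for all }k.\tag{5}$$

Indeed, $J_{n,0}=c+\ell_n[-\beta_n,\beta_n]$, where $\beta_n=p_{n-1}/\gamma_{n-1}>1$ and $g_n(\beta_n)=-\beta_n$. Lemma 2 forces $\beta_n>r$, which gives (5) for $k=0$. For $0<k<N$, the map $f^{N-k}$ sends $Z_k$ onto $Z_0$ and $\partial J_{n,k}$ onto $\partial J_{n,0}$. Thus $Z_k$ contains $f^k(c)\in J_{n,k}$ and avoids $\partial J_{n,k}$, which proves the claim.

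Let $I=c+\ell_n[-1,1]$.

**Lemma 4.** *For the word (3), with any $M\ge1$, we have $F_{\tau,t}(c)\in Z_{t-\tau}$ for all $\tau\le t$. If $\tau\le0$ is a multiple of $N$, then $F_{\tau,0}(c)\in I$.*

*Proof.* Call a *round* a block of $N$ consecutive steps starting at a point $c+\ell_nx$ with $|x|\le r$. A round without the letter $a$ passes through $\Psi_0(x^2),\dots,\Psi_{N-1}(x^2)$ and replaces $x$ by $g_n(x)$. It preserves both $[-1,1]$ and $[-r,r]$.

Suppose that a round contains a single $a$, in position $k\in\{0,\dots,N-1\}$. By (4), the point $\Psi_k(x^2)$ is moved to the left by at most $0.35\,b\ell_n^2$. There are two cases.

- If $\Psi_k$ is decreasing, put $r_k=1$. For $|x|\le1$, Lemma 3(1) shows that the displaced point is $\Psi_k(y)$ with $x^2\le y\le1.35$. For $k=0$ this is immediate.
- If $\Psi_k$ is increasing, then $k\ge1$, and we put $r_k=r$. Lemma 3(2) gives $\Psi_k(0)-\Psi_k(-7/30)\ge0.35\,b\ell_n^2$. Hence the displaced point is $\Psi_k(y)$ with $-7/30\le y\le x^2$.

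In either case, a round starting with $|x|\le r_k$ visits $Z_1,\dots,Z_N$ in order. It replaces $x$ by $G_n(y)$, which lies in $[-r_k,r_k]$ by Lemma 2(1).

Now cut the orbit that starts from $c$ at time $\tau$ into rounds. Each round contains at most one $a$. Within one copy of $w$, the letters $a$ are separated by multiples of $N$, so they all have the same position $k$ in their rounds. If $|x|\le1$ before the first of these rounds, then $|x|\le r_k$ until the last one is completed.

The last $a$ of a copy of $w$ is followed by $(K+3)N$ letters $b$. These contain at least $K$ complete rounds, which return $x$ to $[-1,1]$ by Lemma 2(2). The orbit starts with $x=0$, so the first assertion follows by induction over the copies of $w$.

For the second assertion, time $0$ is the start of the first round containing an $a$ of the current copy of $w$. As just shown, $|x|\le1$ at that moment. ∎

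### D. Collapse of the bands and zero entropy

*Proof of Theorem 2.* The polynomial $Q$ is even, so $|Q'(x)|\le C|x|$ on $[-1,1]$ for some $C$. Lemma 2(3) gives $|Q^i(x)|\le2^{-i}$ there. Consequently,

$$|(Q^M)'|\le C^M2^{-M(M-1)/2}\quad\text{on }[-1,1].$$

The first $M(L+2)N$ letters of $w$ act on $I$ as $Q^M$. Every later step has derivative at most $4$ in modulus. Since $T$ grows only linearly with $M$, we can fix $M$ so large that

$$\sup_I|(F_w^N)'|\le4^{NT}C^M2^{-M(M-1)/2}<1.\tag{6}$$

It remains to control the orbits outside the bands. For $0\le j\le n$, let $H^j_{k,t}$ be the smallest closed interval containing

$$\{F_{\tau,t}(c):\ \tau\le t,\ \ t-\tau\equiv k \pmod{2^j}\}.$$

These intervals are $T$-periodic in $t$, and $c\in H^j_{0,t}$. For fixed $j\ge1$ and $t$ they are pairwise disjoint, because Lemma 4 and (5) give $H^j_{k,t}\subset\operatorname{int}J_{j,k}$. A logistic map attains its extreme values on an interval at the endpoints or at $c$. Therefore

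$$f_{w_t}(H^j_{k,t})\subset H^j_{k+1,t+1}.\tag{7}$$

For $j<n$, the interval $H^j_{k,t}$ consists of $H^{j+1}_{k,t}$, $H^{j+1}_{k+2^j,t}$, and an open gap between them. This gap does not contain $c$.

Let $x_0$ be a periodic point of $F_w^N$, and put $x_t=F_{0,t}(x_0)$. Define the *depth* of $x_t$ as the largest $j$ such that $x_t$ lies in some $H^j_{k,t}$, and as $-1$ if there is none. By (7), the depth cannot decrease. By periodicity, it has a constant value $j$. We show in each case that $x_0$ is fixed by $F_w^N$.

*Case $j=-1$.* We have $x_t\le f_{w_{t-1}}(c)\in H^0_{0,t}$, so $x_t$ lies to the left of $H^0_{0,t}$, and hence of $c$. Every map is increasing there. Thus $F_w^N$ preserves the order of the finite orbit of $x_0$, and so fixes $x_0$.

*Case $0\le j<n$.* For a suitable $k$, each $x_t$ lies in the gap between $H^{j+1}_{k+t,t}$ and $H^{j+1}_{k+t+2^j,t}$. Orient this gap from the first interval to the second. The map $f_{w_t}$ is strictly monotone on its closure, and respects these orientations by (7). The oriented gaps have period $NT$. Again $F_w^N$ preserves the order of the orbit and fixes $x_0$.

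*Case $j=n$.* Since $T\equiv1\pmod N$, some $F_w$-iterate of $x_0$ lies in $H^n_{0,0}$. This interval is invariant under $F_w^N$ by (7), and lies in $I$ by Lemma 4. By (6), $F_w^N$ is a contraction on it. Hence that iterate is fixed by $F_w^N$, and so is $x_0$.

By (S2), all orbits of $F_w^N$ converge, and $h(F_w)=h(F_w^N)/N=0$.

Finally, keep $n,K,L,M$ fixed and vary $(a,b)$. The argument needs only condition (2), $\gamma_n<1/2$, parts 1 and 2 of Lemma 2, $s\in(0.33,0.35)$, $a>a_\infty$, and $\sup_I|(F_w^N)'|<1$. The equality $Q(0)=0$ served only to obtain the last inequality. All the listed conditions persist under small changes of $(a,b)$. ∎

## V. Open questions

### A. The length of the word

By Theorem 1, a paradoxical word has length at least three. The words in Theorem 2 are much longer, and the proof gives no explicit value of $\varepsilon$ or of their length. What is the shortest possible length?

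### B. The range of parameters

Consider the supremum of $\min\{a,b\}$ over the pairs that admit a word of zero entropy. Theorem 2 and Remark 1 place it in $(a_\infty,3.76]$. Its value is unknown.

### C. Observable chaos

The parameter $b$ in Theorem 2 ranges over a whole interval, so $f_b$ can be chosen with a positive Lyapunov exponent. We do not control the exponent of $f_a$. Can both exponents be positive while $h(F_w)=0$?

## VI. Final remarks

The topological CCO paradox exists in the logistic family, needs only two maps, and is stable under perturbation of their parameters. It never occurs for the alternation $f_a\circ f_b$, where it has mostly been sought. For the pairs in Theorem 2, the same two maps give positive entropy when alternated and zero entropy when applied according to the word (3).

## Appendix A: Technical details about the return maps

Here we prove Lemma 2. Substitution in the quartic $P$ gives the following values, rounded to four decimals.

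| $y$ | $P(y)$ | $y$ | $P(y)$ |
|---|---|---|---|
| $-7/30$ | $1.3618$ | $0.35+0.328^2$ | $0.3253$ |
| $0.328^2$ | $0.8369$ | $0.62$ | $0.0990$ |
| $0.34^2$ | $0.8249$ | $0.681$ | $0.0160$ |
| $0.33$ | $0.5082$ | $0.699$ | $-0.0083$ |
| $0.44$ | $0.3503$ | $1.04$ | $-0.4494$ |
| $0.33+0.34^2$ | $0.3423$ | $1.35$ | $-0.8172$ |
| $0.33+0.342^2$ | $0.3404$ | $r^2$ | $-1.3519$ |

The derivative $P'$ increases on $[-1/4,2]$, with $P'(0.44)>-1.422$ and $P'(2)=-0.9$. By (L3),

$$G'<-0.88\ \text{ on }[-1/4,2],\qquad |G'|<1.45\ \text{ on }[0.44,2].$$

Each numerical inequality below follows, with a strict margin, from these data and (L3) when $G_n=G$ and $\eta=0$. By Lemma 1, it therefore holds for $b$ close to $a_\infty$, uniformly in $s$.

*Part 1.* This follows from the derivative bound and the values at $-7/30$, $1.35$ and $r^2$.

*Part 2.* On $[1,r]$ we have $g_n'<-1$, so $x+g_n(x)\ge r+g_n(r)>0$. Also $g_n\le1$ on $[-r,r]$. While an orbit remains outside $[-1,1]$, its modulus thus decreases by a fixed amount at each step. Since $g_n([-1,1])\subset(-1,1]$, a suitable $K$ exists.

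*Part 3.* The table gives

$$[-1,1]\xrightarrow{R}[-0.83,0.83]\xrightarrow{R}[-0.51,0.51]\xrightarrow{R}(0,0.51].$$

The map $R$ decreases on $[0,0.51]$ and has a unique fixed point $\xi(s)$ there. Since $R(0.342)<0.342$, we have $\xi<0.342<G_n(0.44)$. Hence $s+(1-\eta)\xi^2>0.44$, and

$$|R'(\xi)|<2\cdot0.342\cdot1.45<1.$$

There is no two-cycle in $(0,0.51]$. Otherwise, the mean value theorem would give a point on each side of $\xi$ where $(R\circ R)'=1$, contradicting the Minimum Principle. The nested intervals $R^L([0,0.51])$ therefore shrink to $\xi(s)$, uniformly in $s$ by Dini's theorem. It follows that $R^L\to\xi(s)$ and $(R^L)'\to0$, uniformly in $x\in[-1,1]$ and in $s$.

The table also gives $\xi(0.33)>0.34$ and $\xi(0.35)<0.328$. Moreover, $g_n(0.34)^2<0.681$ and $g_n(0.328)^2>0.699$, so

$$g_n(g_n(0.328))<0<g_n(g_n(0.34)).$$

The map $g_n\circ g_n$ increases on $[0,0.51]$. For large $L$, the value $Q(0)$ is therefore positive at $s=0.33$ and negative at $s=0.35$, and $|Q'|\le1/2$ on $[-1,1]$ for all $s$. The intermediate value theorem supplies the required $s$. ∎

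## Appendix B: Technical details about the critical orbit

Here we prove Lemma 3.

*Step 1: Inverse branches.* Let $U_j$ be the inverse of $G_j:[0,1]\to[-\gamma_j,1]$. The map $U_0$ is affine and decreasing, and (1) gives

$$U_{j+1}(z)=\gamma_j^{-2}\,U_j\Big(\sqrt{U_j(-\gamma_jz)}\Big).$$

Put $A_0=B_0=\infty$, $A_{j+1}=1/\gamma_j$ and $B_{j+1}=A_j/\gamma_j$, so that $1<A_j\le B_j$. We claim the following for $j\le n$:

- $U_j$ extends analytically to $(\mathbb C\setminus\mathbb R)\cup(-A_j,B_j)$;
- $-U_j$ is a Pick function, that is, it preserves the upper half-plane;
- $U_j<A_j^2$ on $(-A_j,B_j)$.

These properties hold for $j=0$. Assume them for $j$, so that $U_j$ is decreasing on $(-A_j,B_j)$. If $-A_{j+1}<z<B_{j+1}$, then $-\gamma_jz\in(-A_j,1)$, and the square root lies in $(0,A_j)\subset(0,B_j)$. Thus $U_{j+1}(z)$ is defined and is less than $\gamma_j^{-2}U_j(0)<A_{j+1}^2$. The recursion also sends the upper half-plane into the lower one. This proves the claim. The identity $G_j\circ U_j=\mathrm{id}$ persists by analytic continuation.

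*Step 2: A comparison function.* Let $\theta=\max_{j\le n}\gamma_j^2<1$, so that $B_j\ge1/\theta$. Define the decreasing function

$$\mu(z)=\frac{1-z}{1-\theta z},\qquad z<1/\theta.$$

Since $U_j(1)=0$, the Nevanlinna representation gives

$$\frac{U_j(z)}{1-z}=\kappa+\int\frac{d\nu(x)}{(x-1)(x-z)},$$

where $\kappa\ge0$ and $\nu$ is a positive measure supported outside $(-A_j,B_j)$. On that support,

$$\frac{\partial}{\partial z}\,\frac{1-\theta z}{(x-1)(x-z)}=\frac{1-\theta x}{(x-1)(x-z)^2}\le0.$$

Therefore

$$U_j/\mu\ \text{ is non-increasing on }(-A_j,1/\theta).\tag{B1}$$

*Step 3: The bound $\theta<1/4$.* Suppose that $\theta\ge1/4$. Since $\gamma_n<1/2$, we have $\theta=\gamma_j^2$ for some $j<n$. Write $d=g_j(\gamma_j)$. Then

$$U_j(d)=\theta,\qquad U_j(\gamma_j\gamma_{j+1})=d^2,\qquad U_j(-\gamma_j)=1.$$

From $d>\gamma_j\ge1/2$ and (B1), we get

$$\theta<U_j(\gamma_j)\le\frac{\mu(\gamma_j)}{\mu(-\gamma_j)}=\frac{1-\gamma_j+\gamma_j^2}{1+\gamma_j+\gamma_j^2}\le\frac37.$$

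Next, $\gamma_j\gamma_{j+1}\le\theta<d$ and $\mu(\theta)=1/(1+\theta)$. A second use of (B1) gives

$$\theta\le\frac{d^2\mu(d)}{\mu(\gamma_j\gamma_{j+1})}\le d^2(1-d)\,\frac{1+\theta}{1-\theta}\le\frac{4(1+\theta)}{27(1-\theta)}.$$

Thus $27\theta^2-23\theta+4\ge0$. This convex quadratic is negative at both $1/4$ and $3/7$, which is a contradiction.

*Step 4: Iterates of order $2^j$.* Let $j<n$. In the coordinate $\iota_j$, the map $f^{2^j}$ is $\psi_j(y)=G_j(y)^2$, and $f^{2^j}$ is monotone on $J_{j+1,1}$.

By (B1), $U_j/\mu\le1/\mu(-\gamma_j)<1$ on $[1,2]$. Since $(z+1)(1-z/4)\ge3/2$ on this interval,

$$|U_j(z)|\le\frac{z-1}{1-z/4}\le\frac23(z^2-1)\qquad(1\le z\le2).$$

It follows that

$$\psi_j(y)-\psi_j(0)\ge\tfrac32|y|\quad\text{if }-1\le y\le0\text{ and }\iota_j(y)\in J_{j+1,1}.\tag{B2}$$

Indeed, for $y\ge U_j(2)$ this is the preceding inequality with $y=U_j(z)$. For $y<U_j(2)$, monotonicity shows that the left side is at least $3$.

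In particular, $|\psi_j'(0)|\ge3/2$. We also have $|\psi_j'(p_j^2)|=|g_j'(p_j)|\ge1$, and $\psi_j$ has no critical point in $[0,p_j^2]$. The Minimum Principle gives

$$|(f^{2^j})'|\ge1\quad\text{on }\iota_j([0,p_j^2])=J_{j+1,1}\cap[0,v].\tag{B3}$$

*Step 5: General iterates.* Write $k=2^{j_1}+\dots+2^{j_p}$ with $n>j_1>\dots>j_p\ge0$. Apply the corresponding factors of $f^k$ in this order, starting from $J_{n,1}\subset J_{j_1+1,1}$. For $i<p$,

$$f^{2^{j_i}}(J_{j_i+1,1})\subset J_{j_i,1}\cap[0,v]\subset J_{j_{i+1}+1,1}\cap[0,v].$$

Hence (B3) applies to every factor after the first. If $x\le v$, it applies to the first factor too, which proves part 1. If $v\le x\le v+b\ell_n^2$, then (B2) shows that the first factor stretches $[v,x]$ by at least $3/2$. The remaining factors do not shorten it, which proves part 2. ∎
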